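# The spectral radius of a random matrix product need not satisfy a large deviation principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sert proved a large deviation principle for the singular values of Zariski dense i.i.d. matrix products and conjectured the same principle for the moduli of the eigenvalues. For finitely supported measures this is known in simple groups of rank one. We disprove the conjecture in every real semisimple group of rank at least two, by constructing finitely supported measures for which there is no large deviation principle with any rate function. In $\mathrm{SL}_d(\mathbb R)$ the principle fails already for the spectral radius, for every $d\ge3$.

## 1. Introduction

Let $G$ be the group of real points of a connected semisimple linear algebraic group over $\mathbb R$. Let $Y_n=X_1\cdots X_n$, where the $X_j$ are independent with law $\mu$ on $G$. Call $\mu$ *Zariski dense* if its support generates a Zariski dense semigroup.

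Write $\kappa$ and $\lambda$ for the Cartan and Jordan projections. In $\mathrm{SL}_d(\mathbb R)$ they list the logarithms of the singular values and of the moduli of the eigenvalues, respectively. Write $\rho$ for the spectral radius.

A sequence $Z_n$ satisfies a *large deviation principle* (LDP) with rate function $I$ if, for all open $O$ and closed $F$,
$$\liminf \tfrac1n\log \mathbb P(Z_n\in O)\ge-\inf_O I,\qquad \limsup \tfrac1n\log \mathbb P(Z_n\in F)\le-\inf_F I .$$

**Previous results.** Sert [S] proved that $\kappa(Y_n)/n$ satisfies an LDP whenever $\mu$ is Zariski dense and has a finite exponential moment. He conjectured that $\lambda(Y_n)/n$ satisfies an LDP with the same rate function [S, Conjecture 6.2]. The problem is also posed in [BS]. The law of large numbers and the central limit theorem do pass from singular values to eigenvalues [AS, A].

The best result on the conjecture that I know of is due to Boulanger, Mathieu, Sert and Sisto [BMSS, §1.3]. They proved it for finitely supported measures on simple groups of rank one, such as $\mathrm{SL}_2(\mathbb R)$. To my knowledge it had not been decided for any group of higher rank.

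**Theorem 1.** *Consider either of the following settings.*

* **(A)** *$G=\mathrm{SL}_d(\mathbb R)$ with $d\ge3$, and $\sigma$ is the standard representation.*
* **(B)** *$G$ is any group as above of real rank at least $2$, and $\sigma$ is the representation constructed in §4.4, for which $\log\rho(\sigma(g))$ is a linear function of $\lambda(g)$.*

*There are a finitely supported Zariski dense measure $\mu$ with an atom at the identity, and constants $\theta_1<\theta_2$ and $I_1<I_2$, with the following property. Every infinite arithmetic progression contains infinitely many $n$ with*
$$\mathbb P\big(\rho(\sigma(Y_n))<e^{\theta_1n}\big)>e^{-I_1n},\tag{1}$$
*and infinitely many $n$ with*
$$\mathbb P\big(\rho(\sigma(Y_n))\le e^{\theta_2n}\big)<e^{-I_2n}.\tag{2}$$

**Corollary 2.** *For these measures, neither $\frac1n\log\rho(\sigma(Y_n))$ nor $\frac1n\lambda(Y_n)$ satisfies an LDP, even along an arithmetic progression.*

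*Proof.* In either case the event in (1) implies membership in a closed half-space $F$. This half-space lies in an open half-space $O$, and membership in $O$ implies the event in (2). An LDP would give $-I_1\le-\inf_FI\le-\inf_OI\le-I_2$, a contradiction. ∎

By [BMSS], both the bound $d\ge3$ and the bound on the rank are sharp. For finitely supported measures on a noncompact simple real group, Sert's conjecture therefore holds if and only if the real rank is one.

**Method.** The key idea comes from Morris's work on switched linear systems [M]. He builds a family of matrices in which accumulated off-diagonal terms cancel on one dense set of parameters and fail to cancel on another. Baire's theorem then shows that a generic parameter imitates each behaviour along a subsequence of times.

To apply this to probabilities we need an exponential gap between the two behaviours that is uniform in the parameter. We obtain it because eigenvalues depend on a word only up to cyclic permutation. In our examples a small spectral radius forces many coincidences between random digits. On a circle, about half of these conditions can be redundant, and the parameter decides whether this saving is available.

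## 2. The Baire argument

Fix
$$\eta=10^{-3},\qquad K=2^{6000},\qquad I_1=\log(8\sqrt K),\qquad I_2=\log(64\sqrt K).$$
The parameter space is the Cantor space $\Omega=\{0,K-1\}^{\mathbb N}$. Call $\omega\in\Omega$ *resonant* if $\omega_j=K-1$ for all $j>j_0$, and *non-resonant* if $\omega_j=0$ for all $j>j_0$, for some $j_0=j_0(\omega)$. Both kinds are dense.

We will use a finite alphabet with a probability vector independent of $\omega$. Each letter represents an element of $G$ depending continuously on $\omega$. This defines measures $\mu_\omega$.

**Lemma 3.** *Let $\theta_1<\theta_2$ be independent of $\omega$. Suppose that for each resonant $\omega$, (1) holds for all large $n$, and that for each non-resonant $\omega$, (2) holds for all large $n$. Then for a dense $G_\delta$ set of $\omega$, each of (1) and (2) holds infinitely often in every arithmetic progression.*

*Proof.* The spectral radius of each word is continuous in $\omega$. So for fixed $n$ the probability in (1) is lower semicontinuous, and that in (2) is upper semicontinuous. Each inequality therefore defines an open subset of $\Omega$.

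Fix one of the inequalities, a progression, and an integer $n_0$. The set of $\omega$ for which that inequality holds at some $n\ge n_0$ in the progression is open, and it is dense by hypothesis. Intersect these countably many sets and apply Baire's theorem. ∎

## 3. The basic construction

Let $N$ be large. Terms $o(1)$ tend to zero as $N\to\infty$, uniformly in $\omega$ and in all words considered. We fix $N$ before letting the word length tend to infinity. For $i\in\{1,2\}$ write $i'=3-i$.

### 3.1. Two model groups

Let $G_0$ be one of the following two groups. In each case we specify embeddings $\varphi_1,\varphi_2$ of $\mathrm{SL}_2(\mathbb R)$, representations $\pi_1,\pi_2$, diagonal elements $D_1,D_2$, and a number $\gamma$.

* $G_0=\mathrm{SL}_3(\mathbb R)$. Here $\varphi_1,\varphi_2$ are the upper left and lower right blocks. The representation $\pi_1$ is standard, and $\pi_2=\Lambda^2$ in the basis $e_1\wedge e_2,\ e_1\wedge e_3,\ e_2\wedge e_3$. Put $D_1=N^{-1/3}\operatorname{diag}(N,1,1)$, $D_2=N^{1/3}\operatorname{diag}(1,1,N^{-1})$ and $\gamma=1$.
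* $G_0=\mathrm{SL}_2(\mathbb R)^2$. Here $\varphi_i$ and $\pi_i$ are the inclusion of, and projection to, the $i$-th factor. Put $D_i=\varphi_i(\operatorname{diag}(N^{1/2},N^{-1/2}))$ and $\gamma=1/2$.

Let $\Delta_i(g)$ be the $(1,1)$ entry of $\pi_i(g)$. Then $\Delta_1(D_i)\Delta_2(D_i)=N^\gamma$. In both groups an automorphism interchanges the indices $1$ and $2$, namely $\Lambda^2$ or the swap of factors.

Put
$$x_i(s)=\varphi_i\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad y_i(s)=\varphi_i\begin{pmatrix}1&0\\s&1\end{pmatrix}.$$
Then $x_i$ commutes with $y_{i'}$, and $D_{i'}$ commutes with the image of $\varphi_i$. Also
$$x_i(s)D_i=D_ix_i(s/N),\qquad D_iy_i(s)=y_i(s/N)D_i .$$

### 3.2. Letters and links

For a *digit* $c\in\{0,\dots,K-1\}$ put
$$\hat c=10+cN^{-1/2},\qquad \ell_i(c)=y_i(-\hat c)D_i,\qquad r_i(c)=D_ix_i(\hat c).$$
Let $\tau=\sum_{j\ge1}(20+\omega_jN^{-1/2})N^{1-j}$, a continuous function of $\omega$. The *basic letters* are
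$$A_c=\ell_1(c)r_2(c),\qquad B_c=\ell_2(c)r_1(c),\qquad W_i=\varphi_i\begin{pmatrix}-\tau&-1\\1&0\end{pmatrix}D_{i'}^6 .$$
We call $W_1,W_2$ *connectors*.

The *depth* of an occurrence of $W_2$ in a word is the largest $m\ge0$ such that it is the centre of a subword
$$A_{c_m}\cdots A_{c_1}W_2B_{c'_1}\cdots B_{c'_m}\quad\text{with}\quad c_j+c'_j=\omega_j\ \ (1\le j\le m).\tag{3}$$
The two letters carrying $c_j$ and $c'_j$ form the $j$-th *link* of this connector. For $W_1$, interchange $A$ and $B$.

For a word $w$, let $k_i(w)$ be the number of occurrences of $W_i$, and let $m_i(w)$ be the sum of their depths. Let $D_w$ be the product of one factor $D_1D_2$ for each $A$ or $B$ in $w$ and one factor $D_{i'}^6$ for each $W_i$.

The next lemma says that links account for all significant cancellation.

**Lemma 4.** *If $N$ is large, then for every $\omega$, every word $w$ of $n$ basic letters with product $g$, and $i=1,2$,*
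$$|\Delta_i(g)|\ge N^{-4}\|\pi_i(g)\|,\tag{4}$$
$$|\Delta_i(g)|\ge 18^{-n}\,\Delta_i(D_w)\,N^{-m_i(w)-k_i(w)/2}.\tag{5}$$

*Proof.* By symmetry it suffices to treat $\Delta_1$. We may assume $n\ge1$.

**Step 1: cutting into pieces.** Every $\ell_i(c)$ commutes with every $r_{i'}(c')$. So a maximal run of $A$'s equals $L_1R_2$ and a maximal run of $B$'s equals $L_2R_1$, where $L_i$ is a string of $\ell_i$'s and $R_i$ is a string of $r_i$'s. The relations in §3.1 give
$$r_i(c_a)\cdots r_i(c_1)=D_i^a\,x_i(u),\qquad u=\sum_{j\le a}\hat c_jN^{1-j},$$
$$\ell_i(c'_1)\cdots\ell_i(c'_b)=y_i(-v)\,D_i^b,\qquad v=\sum_{j\le b}\hat c'_jN^{1-j}.$$

If the product begins with $L_1$, prepend $D_1$. If it begins with $L_2$, prepend $D_1D_2$. If it ends with $R_i$, append $D_i$. Call the result $\tilde g$.

Each $R_i$ is now followed by $L_i$, $W_i$, $W_{i'}$ or the appended $D_i$. If it is followed by $W_{i'}$, detach one factor $D_i$ from that connector and join it to $R_i$. Treat the left end of each $L_i$ in the same way. This cuts $\tilde g$ into at most $2n$ pieces, apart from a possible lone initial $D_1$. There are two kinds of piece.

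A *plain piece of index $i$* is $R_iL_i$, $R_iD_i$ or $D_iL_i$. It equals
$$D_i^a\,\varphi_i\begin{pmatrix}1-uv&u\\-v&1\end{pmatrix}D_i^b,\qquad a,b\ge1 .$$
Each of $u,v$ is $0$ or $10+o(1)$. Hence $1-uv$ is $1$ or $-99+o(1)$.

A *connector piece of index $i$* consists of what remains of a $W_i$, together with its adjacent strings $R_i$ and $L_i$, of lengths $a,b\ge0$. It equals
$$D_i^a\,\varphi_i\begin{pmatrix}t&-1\\1&0\end{pmatrix}D_i^b\,D_{i'}^f,\qquad t=u+v-\tau,\quad 4\le f\le6.\tag{6}$$
Let $m\le\min(a,b)$ be the depth of the connector. In the series for $t$, the first $m$ coefficients vanish and all coefficients are bounded by $21$. So $N^mt$ equals the $(m+1)$-st coefficient up to $O(1/N)$.

* If $m<\min(a,b)$, that coefficient is a nonzero integer multiple of $N^{-1/2}$.
* If $m=\min(a,b)$, it is $-10+o(1)$ or $-20+o(1)$.

In both cases
$$\tfrac12N^{-1/2}\le N^m|t|\le21.\tag{7}$$

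**Step 2: the shape of the pieces.** Normalise a piece $Q$ as $\pi_1(Q)/\Delta_1(Q)$. If this matrix is $2\times2$, add a zero third row and column. Put
$$F(p,q)=\begin{pmatrix}1&p&0\\q&0&0\\0&0&0\end{pmatrix}.$$
Up to $o(1)$, the normalised pieces are as follows.

* A plain piece of index 1, or the lone $D_1$, is $F(0,0)$.
* A connector piece of index 1 is $F(-N^{-b}/t,\ N^{-a}/t)$. If $m<\min(a,b)$, both arguments are $o(1)$ by (7). Otherwise they lie within $o(1)$ of $[0,\frac1{10}]$ and $[-\frac1{10},0]$, respectively.
* A connector piece of index 2 is $F(0,0)$, because of the factor $D_1^f$. This uses only that $t$ is bounded.
* A plain piece of index 2 is $\operatorname{diag}(1,1,0)$ or $\operatorname{diag}(1,-99,0)$.

A plain piece of index 2 is always immediately preceded by a piece of index 1 or by the lone $D_1$. Indeed, an $R_2$ follows the $L_1$ of its own run, and a $D_2$ detached for an $L_2$ comes from a $W_1$. Merge each plain piece of index 2 with its predecessor.

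For large $N$ we obtain at most $2n$ normalised factors. Each is entrywise within $10^{-3}$ of some $F(p,q)$ with
$$-10\le p\le\tfrac1{10},\qquad -\tfrac1{10}\le q\le0 .$$

**Step 3: an invariant cone.** Let
$$\mathcal C=\{z\in\mathbb R^3:\ z_1>0,\ -z_1\le z_2\le z_1/20,\ |z_3|\le z_1\}.$$
If $z\in\mathcal C$ and $z_1=1$, then $1+pz_2\ge\frac12$. The image of $z$ under one of our factors thus has first coordinate at least $0.497$, second coordinate in $[-0.103,0.003]$, and third coordinate of modulus at most $0.003$. So each factor preserves $\mathcal C$ and multiplies first coordinates by at least $\frac13$. The product $H$ of all the factors satisfies $H_{11}\ge9^{-n}$.

If $\|z\|\le\frac1{50}$, then $e_1\pm z\in\mathcal C$. The two vectors $H(e_1\pm z)$ lie in $\mathcal C$, and their first coordinates sum to $2H_{11}$. Hence $\|Hz\|\le\sqrt3H_{11}$, and so $\|H\|\le100H_{11}$.

**Step 4: conclusion.** The matrix $\pi_1(\tilde g)$ is a scalar multiple of $H$. The condition numbers of the diagonal factors added in Step 1 have product at most $N^3$. Thus $\|\pi_1(g)\|\le100N^3|\Delta_1(g)|$, which gives (4).

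The scalar is the product of the values of $\Delta_1$ on the pieces. Cancelling the added diagonal factors from both sides gives
$$\Delta_1(g)=H_{11}\,\Delta_1(D_w)\prod t\,\prod(1-uv),$$
where the products run over the connector pieces and plain pieces of index 1. Now (7) and $|1-uv|\ge1$ give (5). ∎

Step 2 and symmetry also show that every connector piece $Q$ satisfies
$$\|\pi_i(Q)\|\le2|\Delta_i(Q)|\qquad(i=1,2).\tag{8}$$

### 3.3. Cyclic words

Our alphabets also contain an *identity letter*, of probability $p_0=K^{-1000}$. Let $J(w)$ be the number of identity letters in $w$. For a random word of length $n$,
$$\mathbb P(J>\eta n)\le2^np_0^{\eta n}=(2/K)^n.\tag{9}$$

To define *cyclic depths* and *cyclic links*, delete the identity letters, write the remaining word around a circle, and use definition (3). In any power of the remaining word, the depth of a connector is at most its cyclic depth.

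We will often use that there are at most $\binom{2n}{n}\le4^n$ vectors of nonnegative integers having a given length at most $n$ and sum at most $n$.

## 4. Higher rank groups, and dimension at least four

Suppose we are given a representation $\sigma$ of $G$ on a Euclidean space, a unit vector $\xi$, and a continuous homomorphism $\psi:G_0\to G$. Let $P$ be the orthogonal projection onto $\mathbb R\xi$, and put $\Delta(g)=\langle\sigma(g)\xi,\xi\rangle$. Assume the following for some $C\ge1$ and some integer $\nu\ge1$.

**(H1)** For all $g\in G_0$,
$$\Delta(\psi g)=(\Delta_1(g)\Delta_2(g))^\nu,\qquad\|\sigma(\psi g)\|\le C(\|\pi_1g\|\,\|\pi_2g\|)^\nu .$$

**(H2)** There are $z_k\in G$ and $T_k\to\infty$ with $\sigma(z_k)/T_k\to P$.

We prove Theorem 1 under these hypotheses and verify them in §4.4. Basic letters are regarded as elements of $G$ through $\psi$.

### 4.1. The measure

By (4) and (H1), there is $\varepsilon\in(0,1]$, independent of $\omega$, such that $|\Delta(g)|\ge\varepsilon\|\sigma(g)\|$ for every product $g$ of basic letters. Let
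$$U=\{z\in G:\ \|\sigma(z)/T-P\|<\varepsilon^2/100\text{ for some }T>3N^{2\nu}\}.$$
This set is open, and it is nonempty by (H2).

Some finite set $\mathcal Z\subset U$ generates a Zariski dense semigroup, by the following standard argument. The Zariski closure of a subsemigroup is a group. Choose $\mathcal Z$ so that the identity component $H$ of this closure has maximal dimension. Adjoining any $z\in U$ leaves $H$ unchanged, so $z$ normalises $H$ and has a positive power in $H$. Nonempty open sets are Zariski dense, so $H$ is normal. By Baire's theorem a single exponent works on some nonempty open set, and hence everywhere. The connected algebraic quotient by $H$ then has finite exponent, so it is trivial.

Give the identity letter probability $p_0$. Give each of the five *classes* $\{A_c\}$, $\{B_c\}$, $\{W_1\}$, $\{W_2\}$, $\mathcal Z$ probability $(1-p_0)/5$, spread uniformly within the class. Every resulting measure $\mu_\omega$ is Zariski dense.

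**Lemma 5.** *Let $w$ be a word of length $n$ with product $g$, and let $M$ be its number of cyclic links. Then*
$$\rho(\sigma(g))^{1/\nu}\ge324^{-n}N^{2\gamma(n-J)-M}.$$

*Proof.* Suppose first that $w$ consists of basic letters, $k$ of them connectors. Then $\Delta_1(D_w)\Delta_2(D_w)=N^{2\gamma n+4\gamma k}$. Since $4\gamma\ge\frac12$, (5) and (H1) give
$$|\Delta(g)|^{1/\nu}\ge324^{-n}N^{2\gamma n-m_1(w)-m_2(w)}.\tag{10}$$

Consider the cone $\mathcal D=\{x:\|x-Px\|\le\frac\varepsilon2\|Px\|\}$. Let $x\in\mathcal D$, let $h$ be a product of basic letters, and put $y=\sigma(h)x$. Then
$$\|Py\|\ge\tfrac12|\Delta(h)|\,\|Px\|,\qquad\|y\|\le\tfrac4\varepsilon\|Py\| .$$
For $z\in\mathcal Z$, the vector $\sigma(z)y/T$ therefore differs from $Py$ by at most $\frac\varepsilon{25}\|Py\|$. Hence $\sigma(zh)x\in\mathcal D$ and
$$\|P\sigma(zh)x\|\ge N^{2\nu}|\Delta(h)|\,\|Px\| .$$

Now let $g=h_0z_1h_1\cdots z_lh_l$, with $z_j\in\mathcal Z$ and each $h_j$ a possibly empty product of basic letters. Iterating from $x=\xi$ gives $|\Delta(g)|\ge\frac12N^{2\nu l}\prod_j|\Delta(h_j)|$. Since $\gamma\le1$, (10) holds up to a factor $\frac12$ for every word without identity letters.

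Delete the identity letters from $w$, apply this bound to the powers of the remaining word, and use Gelfand's formula. ∎

Set
$$\theta_1=\nu(2\gamma-0.95)\log N,\qquad\theta_2=\nu(2\gamma-0.9)\log N .$$

### 4.2. Non-resonant parameters satisfy (2)

We may assume $N^\eta\ge324$. If $\rho(\sigma(Y_n))\le e^{\theta_2n}$ and $J\le\eta n$, then Lemma 5 gives $M\ge0.8n$.

Condition on the class of every letter. The digits are then independent and uniform. Fix a possible vector of cyclic depths, with sum $M$. This fixes the positions of the links. We bound the probability that all their equations $c+c'=\omega_j$ hold.

Orient each link from the letter before its connector to the letter after it. A letter has at most one incoming and one outgoing link, coming from the two ends of its run. Thus $M\le n$, and the links form disjoint directed paths and cycles. In each component, one digit determines all the others. Consequently:

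* A path with $h$ links is satisfied with probability at most $K^{-h}$.
* A cycle with $h$ links is satisfied with probability at most $K^{1-h}$.
* The bound for a cycle improves to $K^{-h}$ if one of its links has $\omega_j=0$, since that link forces both of its digits to be $0$.

Fix one connector. Every directed cycle goes around the circle, so one of its links passes over this connector. A link passes over no connector except its own. Hence every cycle contains a link of the fixed connector. At most $j_0$ of that connector's links have $\omega_j\ne0$, so the improved bound applies to all but at most $j_0$ cycles.

All the equations therefore hold with probability at most $K^{j_0-M}$. Summing over depth vectors and using (9),
$$\mathbb P\big(\rho(\sigma(Y_n))\le e^{\theta_2n}\big)\le(2/K)^n+4^nK^{j_0-0.8n}.$$
This is less than $(64\sqrt K)^{-n}$ for large $n$.

### 4.3. Resonant parameters satisfy (1)

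Write $n=2h+2$ or $n=2h+3$, with $h>2j_0$. Consider the words
$$A_{c_h}\cdots A_{c_1}W_2B_{c'_1}\cdots B_{c'_h}W_1,\tag{11}$$
followed by one identity letter if $n$ is odd. On the circle, the same pair $(c_j,c'_j)$ lies at distance $j$ from $W_2$ and at distance $h+1-j$ from $W_1$. Impose the conditions
$$c_j+c'_j=\omega_{\min(j,\,h+1-j)}\qquad(1\le j\le h).$$
Both cyclic depths are then at least $h-j_0$.

There are at least $K^{h-2j_0}$ such words, each of probability at least $p_06^{-n}K^{-2h}$. Their total probability exceeds $(8\sqrt K)^{-n}$ for large $n$.

The product (11) is conjugate to $(R_2W_2L_2)(R_1W_1L_1)$, a product of two connector pieces. By (6) and (7), each of these pieces $Q$ satisfies
$$|\Delta_1(Q)\Delta_2(Q)|\le21N^{\gamma(2h+6)-h+j_0}.$$
By (8) and (H1), the spectral radius of the word in the representation $\sigma$ is $O(N^{\nu(2\gamma-1)n})$, with a constant independent of $n$. This is less than $e^{\theta_1n}$ for large $n$, which proves (1).

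Lemma 3 now gives the conclusion of Theorem 1 under (H1) and (H2).

### 4.4. Verifying the hypotheses

**Setting (A) with $d\ge4$.** Take $G_0=\mathrm{SL}_2(\mathbb R)^2$ and
$$\psi(g_1,g_2)=(g_1\otimes g_2)\oplus \mathrm{Id}_{d-4},\qquad\xi=e_1\otimes e_1 .$$
Then (H1) holds with $C=\nu=1$. The matrices $\operatorname{diag}(T,1,\dots,1,T^{-1})$ give (H2).

**Setting (B).** Let $\Sigma$ be the restricted root system of $G$, with Weyl group $\mathcal W$. Let $\Sigma'=\{\alpha\in\Sigma:2\alpha\notin\Sigma\}$. We use two classical facts.

* $G$ has a split semisimple subgroup with the same maximal split torus and with root system $\Sigma'$ [BT, Théorème 7.2].
* For each fundamental restricted weight, $G$ has an irreducible real representation whose highest restricted weight is a positive multiple of that weight and has multiplicity one ([T]; see also [S, §2]).

Choose $\beta_1,\beta_2\in\Sigma'$ as follows.

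1. If $\Sigma'$ is reducible, take the highest roots of two components.
2. If $\Sigma'$ has type $C_r$ with $r\ge2$ (this includes $B_2$), take $\beta_i=2\epsilon_i$ in the usual coordinates.
3. Otherwise $\Sigma'$ contains two long roots at angle $120^\circ$. Since $\mathcal W$ is transitive on long roots, we may take long roots $\beta_1,\beta_2$ whose sum is the highest root.

These roots form a base of a closed subsystem, of type $A_1\times A_1$ in cases 1 and 2 and of type $A_2$ in case 3. By the first fact there is a corresponding algebraic homomorphism $\psi$ from $G_0=\mathrm{SL}_2(\mathbb R)^2$ or $G_0=\mathrm{SL}_3(\mathbb R)$. It sends $x_i$ and $y_i$ into the root groups of $\beta_i$ and $-\beta_i$, and it sends the simple coroots of $G_0$ to $\beta_1^\vee,\beta_2^\vee$.

In every case $\chi=\beta_1+\beta_2$ is dominant, and $\chi(\beta_1^\vee)=\chi(\beta_2^\vee)>0$. Moreover:

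$(*)$ On the image of the positive chamber of $G_0$, the weight $\chi$ is at least as large as every element of $\mathcal W\chi$.

It suffices to check this on the two extreme rays. In cases 1 and 2 they are spanned by the $\beta_i^\vee$. There $\chi$ takes the value $2$, and its conjugates take values at most $2$. In case 3 they are spanned by the vectors $\chi^\vee+\beta_i^\vee$, where $\chi$ takes the value $3$. A long root pairs to at most $1$ with the coroot of any other long root, so the conjugates take values at most $3$.

By the second fact, a suitable tensor product $\sigma$ has highest restricted weight $k\chi$, for some integer $k\ge1$, with a one-dimensional weight space $\mathbb R\xi$. All its weights lie in the convex hull of $\mathcal W(k\chi)$, and $\log\rho(\sigma(g))=k\chi(\lambda(g))$. Choose an inner product making the weight spaces orthogonal and $\xi$ a unit vector. Powers of a regular dominant element of the split torus give (H2).

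The vector $k\chi+\beta_i$ is longer than $k\chi$, so it is not a weight. Hence $\psi(x_i(s))$ fixes $\xi$, and $\psi(y_i(s))$ fixes the functional $\langle\cdot,\xi\rangle$. The identity in (H1), with $\nu=k\chi(\beta_1^\vee)$, follows for all products of a lower unipotent, a diagonal and an upper unipotent element. Such products are dense in $G_0$, so the identity holds everywhere.

By the Cartan decomposition of $G_0$, it suffices to prove the inequality in (H1) on the positive chamber. There it follows from $(*)$.

This proves (B), and (A) for $d\ge4$.

## 5. The spectral radius in dimension three

For $\mathrm{SL}_3(\mathbb R)$, §4 treats the Jordan projection but not the spectral radius in the standard representation. For that we modify the letters so that $W_1$ can produce exact cancellation.

### 5.1. Modified letters

Let $G=G_0=\mathrm{SL}_3(\mathbb R)$. Put $\bar c=0$ for $c\in\{0,K-1\}$, and $\bar c=(2c-K+1)N^{-1/2}$ for the other digits. The map $c\mapsto\bar c$ is at most two-to-one, and its distinct values differ by at least $N^{-1/2}$. Also $\bar c+\bar c'=0$ whenever $c+c'\in\{0,K-1\}$.

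Keep $\ell_2$, $r_2$ and $W_2$, but redefine
$$\ell_1(c)=y_1(-\bar c)D_1,\qquad r_1(c)=D_1x_1(\bar c),\qquad W_1=\varphi_1\begin{pmatrix}0&-1\\1&0\end{pmatrix}D_2^6 .$$
Define $A_c$ and $B_c$ by the same formulas as before. Give the identity letter probability $p_0$, and give each of the four basic classes probability $(1-p_0)/4$, spread uniformly. Every letter and its inverse have norm at most $N^5$. Recall that $\|\Lambda^2g\|=\|g^{-1}\|$ in $\mathrm{SL}_3(\mathbb R)$.

These measures are Zariski dense. Indeed, $A_1A_2^{-1}=y_1(u)x_2(v)$ for some $u,v\ne0$. Conjugation by $A_1$ sends this element to $y_1(u/N)x_2(Nv)$. So the Zariski closure contains the whole abelian group $y_1(\mathbb R)x_2(\mathbb R)$. The $B$'s likewise give $y_2(\mathbb R)x_1(\mathbb R)$, and these two groups generate $\mathrm{SL}_3(\mathbb R)$.

In this section, depths and links refer only to $W_2$. Links are now disjoint pairs, so the number $M$ of cyclic links is at most $n/2$.

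**Lemma 4 remains true for $i=2$.** In its proof for $\Delta_2$, the modified pieces play the roles of the last two items of Step 2. For these pieces $u,v,t$ are now $o(1)$. Their normalised shapes are therefore still $F(0,0)$ and $\operatorname{diag}(1,1,0)$, and the rest of the proof is unchanged.

Each basic letter contributes at least $N$ to $\Delta_2(D_w)N^{-k_2(w)/2}$. Applying (5) to powers gives, for every word of length $n$ with product $g$,
$$\rho(\Lambda^2g)\ge18^{-n}N^{n-J-M}.\tag{12}$$

Call a subword of the form (3) a *block of depth $m$*. By (6), (7) and the relations $\bar c_j=-\bar c'_j$, its product is
$$\Pi=y_1(s)\,\Pi_m\,x_1(s),\qquad s=\sum_{j=1}^m\bar c'_{m+1-j}N^{1-j}=o(1),\tag{13}$$
where
$$\Pi_m=\operatorname{diag}(N^{2m+4},N^{-m-2},N^{-m-2})\;\varphi_2\begin{pmatrix}N^mt&-1\\1&0\end{pmatrix},\qquad|N^mt|\le21 .$$
In particular, for all $v\in\mathbb R^3$,
$$\|\Pi^{-1}\|\le N^{m+3},\qquad(\Pi v)_1=N^{2m+4}(v_1+sv_2).\tag{14}$$

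Set $\theta_1=(\frac14+\frac\eta2)\log N$ and $\theta_2=(\frac14+\eta)\log N$.

### 5.2. Resonant parameters satisfy (1)

Use the words (11), now with $c_j+c'_j=\omega_j$ for all $j\le h$. There are at least $K^{h-j_0}$ of them. As in §4.3, their total probability exceeds $(8\sqrt K)^{-n}$ for large $n$.

Since $x_1(s)W_1y_1(s)=W_1$, the product of such a word is conjugate to $\Pi_hW_1$. This matrix has $(1,1)$ entry zero, and its second and third rows are $O(N^{-h})$. So its trace is bounded. The trace of its inverse is $O(N^h)$, and its determinant is $1$.

The roots of its characteristic polynomial are therefore $O(N^{h/2})=O(N^{n/4})$. This is less than $e^{\theta_1n}$ for large $n$, which proves (1).

### 5.3. A lemma on cyclic permutations

Cyclic permutations are also used in the rank one argument of [BMSS]. We need the following version.

**Lemma 6.** *Let $g=g_1\cdots g_n$ with $g_j\in\mathrm{SL}_3(\mathbb R)$ and $\|g_j^{\pm1}\|\le R$. Some cyclic permutation $g'$ of this product satisfies*
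$$\|g'\|\le2nR^2\rho(g)\,\frac{\|\Lambda^2g'\|}{\rho(\Lambda^2g)} .$$

*Proof.* Let $\alpha,\delta$ be two eigenvalues of $g$ of largest modulus, with $|\alpha|\ge|\delta|$. Take a corresponding invariant complex plane, and in it an eigenline for $\alpha$. Transport this flag by the factors of $g$, and choose adapted orthonormal bases periodically.

The maps between successive planes have matrices $\begin{pmatrix}\alpha_j&\beta_j\\0&\delta_j\end{pmatrix}$, with indices modulo $n$. Here $\prod\alpha_j=\alpha$, $\prod\delta_j=\delta$ and $|\beta_j/\delta_j|\le R^2$.

Put $S=\log|\alpha/\delta|\ge0$. Choose $k$ maximising the periodic function $k\mapsto\sum_{j=1}^k(\log|\alpha_j/\delta_j|-S/n)$. Then
$$\prod_{j=k+1}^{k+l}|\alpha_j/\delta_j|\le e^S\qquad(0\le l\le n).$$

Let $g'=g_{k+1}\cdots g_{k+n}$. On its invariant plane, the off-diagonal entry of $g'$ is a sum of $n$ terms, each of modulus at most $R^2|\delta|e^S=R^2\rho(g)$. So the restriction of $g'$ to this plane has norm at most $2nR^2\rho(g)$.

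The second singular value of the restriction is at most that of $g'$, which is $\|\Lambda^2g'\|/\|g'\|$. The product of the two singular values of the restriction is $|\alpha\delta|=\rho(\Lambda^2g)$. The lemma follows. ∎

### 5.4. Non-resonant parameters satisfy (2)

Let $n$ be large. Consider a word with product $g$ such that $\rho(g)\le N^{(1/4+\eta)n}$ and $J\le\eta n$. We may assume $N^\eta\ge18$. Combining (12) with $\rho(\Lambda^2g)\le\rho(g)^2$ and $M\le n/2$ gives
$$M\ge(\tfrac12-4\eta)n,\qquad\rho(\Lambda^2g)\ge N^{(1/2-2\eta)n}.\tag{15}$$
Condition on the classes of the letters. There are two cases.

**Case 1: some cyclic depth exceeds $6\eta n$.** For a fixed depth vector the links are independent. Each holds with probability $K^{-1}$ if $\omega_j=K-1$, and $K^{-2}$ if $\omega_j=0$. At least $6\eta n-j_0$ links are of the second kind. So this case has probability at most
$$4^nK^{j_0-(1/2+2\eta)n}=K^{j_0}(1024\sqrt K)^{-n}.$$

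**Case 2: all cyclic depths are at most $6\eta n$.** Take the cyclic permutation given by Lemma 6, with product $g'$. The maximal blocks of the cyclic word are disjoint, and the permutation cuts at most one of them.

Let $M'$ be the total depth of the intact blocks, and put $r=n-2M'$. By (15), $M'\ge(\frac12-10\eta)n$ and $r\le20\eta n$. The number of intact blocks plus the number of letters outside them is at most $r$. Hence (14) gives
$$\|\Lambda^2g'\|\le N^{M'+5r}\le N^{(1/2+100\eta)n}.$$
By Lemma 6 and (15), for large $n$,
$$\|g'\|\le N^{(1/4+104\eta)n}.\tag{16}$$

We show that (16) forces many further coincidences. Apply the letters of $g'$ to $e_1$, from right to left. Let $v$ be the vector that arrives at an intact block $\Pi$ of depth $m$.

We have $v=he_1$ for a product $h$ of letters. By (4) with $i=2$, the orthogonal projection from $\operatorname{span}(he_1,he_2)$ to $\operatorname{span}(e_1,e_2)$ has determinant of modulus at least $N^{-4}$. Its norm is at most $1$, so
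$$\|(v_1,v_2)\|\ge N^{-4}\|v\|.\tag{17}$$

Among all strings of $m$ digits, choose by a fixed rule a *target* string whose value $s^*$ in (13) minimises $|v_1+s^*v_2|$. The target depends only on $v$ and $m$. Compare it with the actual $B$-digits of the block, starting from the right end. Let $k\in\{0,\dots,m\}$ be the number of positions passed before their barred values first differ, with $k=m$ if they never differ.

If $k<m$, then $|s-s^*|\ge\frac12N^{-k-1/2}$. By minimality of the target,
$$2|v_1+sv_2|\ge|s-s^*|\,|v_2| .$$
Since $|s|\le1$, it follows that $\|(v_1,v_2)\|\le N^{k+1}|v_1+sv_2|$. Then (14) and (17) give $\|\Pi v\|\ge N^{2m-k-1}\|v\|$.

If $k=m$, then (14) gives $\|\Pi v\|\ge N^{-m-3}\|v\|$. So in both situations
$$\|\Pi v\|\ge N^{2m-3k-3}\|v\| .$$

Let $E$ be the sum of the numbers $k$ over the intact blocks. Multiplying over these blocks and the remaining letters,
$$\|g'\|\ge N^{2M'-3E-5r}\ge N^{(1-120\eta)n-3E}.$$
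Comparison with (16) gives $3E\ge(\frac34-224\eta)n$. Hence $M'+E\ge0.6n$.

Now fix the cyclic permutation, the depths of the intact blocks, and their numbers $k$. There are at most $n16^n$ choices. Reveal the digits from right to left.

The target of a block is known before any of its digits are revealed. So each of the $E$ specified $B$-digits has at most two admissible values. Each of the $M'$ linked $A$-digits has at most one, because its partner has already been revealed. Case 2 therefore has probability at most $n32^nK^{-0.6n}$.

Adding the two cases and (9),
$$\mathbb P\big(\rho(Y_n)\le e^{\theta_2n}\big)\le(2/K)^n+K^{j_0}(1024\sqrt K)^{-n}+n32^nK^{-0.6n}.$$
This is less than $(64\sqrt K)^{-n}$ for large $n$, which proves (2).

Lemma 3 now gives (A) for $d=3$. This completes the proof of Theorem 1. ∎
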